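\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\les}{\lesssim}
\newcommand{\cj}{\overline}
\newcommand{\ft}{\widehat}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[An elementary proof for the 2D quadratic NLS]{An elementary proof of probabilistic well-posedness for the two-dimensional periodic Schr\"odinger equation with the nonlinearity $|u|^2$}
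\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Liu's theorem on almost sure local well-posedness of the quadratic nonlinear Schr\"odinger equation (NLS) on $\T^2$, with data given by $\al<\frac12$ derivatives of the Gaussian free field. Random tensors and Strichartz estimates are not used. Probability enters only through a bound on the size of the Fourier coefficients and on the norms of matrices with independent entries. The bilinear estimates then follow from the Cauchy--Schwarz inequality and the divisor bound.

The statement as printed needs two amendments: the remainder lies in $H^s$ only for $s<\frac12-\al$, and the linear solution must be multiplied by an explicit scalar factor unless the data has mean zero. We prove that both are necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic NLS with random initial data}

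This paper concerns the problem
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=P_{\ne0}(|u|^2),\qquad u|_{t=0}=u_0^\omega,
\end{equation}
on $\T^2=(\R/2\pi\Z)^2$, where $P_{\neq0}$ subtracts the spatial mean and
\begin{equation}\label{data}
u_0^\omega(x)=\sum_{n\in\Z^2}\frac{g_n(\omega)}{\jb n^{1-\al}}e^{in\cdot x}.
\end{equation}
The $g_n$ are independent standard complex Gaussians. We treat at the same time the mean-zero data obtained by deleting the term $n=0$. We write $\mu$ for the mean of the data, so that $\mu=g_0$ or $\mu=0$.

For the nonlinearity $|u|^2$, Bourgain's method \cite{B93} gives local well-posedness in $H^s(\T^2)$ for $s>0$. Liu and Oh \cite{LO} reached $s=0$, and Kishimoto \cite{Kish} proved ill-posedness for $s<0$. When $\al\ge0$, the data \eqref{data} lies outside $L^2$ almost surely. Following Bourgain \cite{B96} (see also \cite{McK,DPD}), one then looks for a solution that differs from the linear solution by a smoother remainder. Liu \cite{Liu} carried this out for \eqref{NLS} when $\al<\frac12$. The same paper shows that the second Picard iterate diverges when $\al\geq\frac34$; see \cite{OT} for a recent discussion of this phenomenon.

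The well-posedness proof in \cite{Liu} is the only one we know. It combines two versions of the random tensor estimate of Deng, Nahmod and Yue \cite{DNY3}, the $L^4$-Strichartz estimate, kernel bounds for the Duhamel operator, and a case analysis over three dyadic frequencies and the modulation. Kaneshiro \cite{Kan} has since derived the basic tensor estimate from the non-commutative Khintchine inequality and decoupling, which shortens one of these inputs. Our proof uses none of them.

\subsection{Almost sure local well-posedness}

Set
\[
z(t)=e^{it\Delta}u_0^\omega,\qquad z^\sharp(t)=e^{-i\cj\mu t}z(t).
\]
In particular, $z^\sharp=z$ for mean-zero data. The spaces $X^{s,b}_T$ are recalled in Subsection~\ref{SUB:Xsb}. Since $u(t)$ is only a distribution, the nonlinearity means $\lim_{N\to\infty}P_{\ne0}(|\Pi_Nu|^2)$, where $\Pi_N$ projects onto $\{|n|\le N\}$ and each Fourier coefficient converges as a distribution in $t$. This limit exists for every $u$ in the classes below, by Proposition~\ref{PROP:time}.

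\begin{theorem}\label{THM}
Let $0\le\al<\frac12$ and $0<s<\frac12-\al$. There are $b>\frac12$ and $T_0,C,c,\theta>0$ such that every $T\in(0,T_0]$ admits an event $\Omega_T$ for which the following hold.
\begin{itemize}
\item[(1)] $P(\Omega\setminus\Omega_T)\le C\exp(-cT^{-\theta})$.
\item[(2)] If $\omega\in\Omega_T$, then \eqref{NLS} has a solution on $[-T,T]$ with
\[
u\in z^\sharp+X^{s,b}_T\subset z^\sharp+C([-T,T];H^s(\T^2)).
\]
It is the only solution in $z^\sharp+\bigcup_{b'>1/2}X^{s,b'}_T$.
\end{itemize}
\end{theorem}

This is Theorem 1.1 of \cite{Liu}, where uniqueness is also meant in the $X^{s,b}$ sense, with the two amendments explained in Subsection~\ref{SUB:sharp}.

We now describe the proof. Subscripts denote Fourier coefficients, except in $u_0^\omega$. For $a(t)=e^{-it\Delta}u(t)$, the equation becomes
\begin{equation}\label{ODE}
i\partial_ta=\cj{a_0}\,P_{\ne0}a+\sum_{m\in\Z}e^{-2imt}B_m(a,a),\qquad
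B_m(f,h)_n=\ind_{n\ne0}\sum_{\substack{k\ne0\\ n\cdot k=m}}f_{n+k}\cj{h_k}.
\end{equation}
The last sum runs along a line, and the coefficients of $u_0^\omega$ are square summable on lines when $\al<\frac12$. The proof rests on three observations.
\begin{itemize}
\item If $m\ne0$, no cancellation is needed. The line $\{k:n\cdot k=m\}$ is rich in lattice points only when $n$ is a multiple of a short vector, and the multiplier must divide $m$. A weighted Cauchy--Schwarz inequality exploits this.
\item If $m=0$, then $n=dp$ and $k=lp^\perp$ with $p$ primitive. Thus $B_0(u_0^\omega,\cdot)$ is a direct sum of matrices indexed by $(d,l)$. The entries of each matrix are \emph{independent}, so a net argument bounds its norm.
\item The first term in \eqref{ODE} is not smoothing, but it preserves the Hilbert space $\C u_0^\omega\oplus H^s$. We run the contraction in this space, and the factor $e^{-i\cj\mu t}$ appears by itself.
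\end{itemize}

\begin{remark}\rm
We quote three standard facts: the divisor bound (also for sums of two squares), the size of a net on a sphere, and an estimate for $\int_0^t$ in $H^b(\R)$. Everything else is proved.

Several of the devices are known. Case 1 of Proposition~\ref{PROP:bil} is a form of Bourgain's circle counting \cite{B93}. The three-point argument in Lemma~\ref{LEM:geo} goes back to Jarn\'ik \cite{Jar}; compare \cite[Lemma 4.3]{DNY2}. Proposition~\ref{PROP:time} follows the usual transference argument \cite[Lemma 2.9]{Tao}. The orthogonality of $n$ and $k$ at resonance is central in \cite{LO}, the line and circle structure of the interactions is used in \cite{Liu}, and Schr\"odinger resonances are sorted by primitive directions and common divisors in \cite{FGH,HK}.
\end{remark}

\subsection{Necessity of the two amendments}\label{SUB:sharp}

The statement in \cite{Liu} has $z$ in place of $z^\sharp$. It also allows any $s>0$, although the proof there takes $s$ small. Neither feature can be kept.

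\begin{proposition}\label{PROP:sharp}
Let $0\le\al<\frac12$. Almost surely, the following hold for all $T>0$ and $b>\frac12$.
\begin{itemize}
\item[(i)] If $\mu=g_0$, then \eqref{NLS} has no solution in $z+X_T^{s,b}$ for any $s>0$.
\item[(ii)] For either choice of $\mu$, it has no solution in $z^\sharp+X_T^{s,b}$ for any $s\ge\frac12-\al$.
\end{itemize}
\end{proposition}

Thus Theorem~\ref{THM} covers every $s>0$ for which its conclusion is true.

\begin{remark}\rm
The cause of (i) is the term $\cj{g_0}P_{\ne0}z$ in $P_{\neq0}(|z|^2)$, whose Duhamel integral is as rough as $z$. The count in \cite[Lemma 2.6(i)]{Liu} misses the triples $(n,n_1,n_2)=(n,n,0)$, and this affects \cite[Proposition 3.2(iii)]{Liu}. The corresponding obstruction for the product of $z$ with the conjugate of the remainder is noted in \cite[Remark 3.3]{Liu}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{SEC:pre} contains the counting lemmas and the one probabilistic lemma. Section~\ref{SEC:bil} proves the bilinear estimates, and Section~\ref{SEC:thm} deduces Theorem~\ref{THM}. Section~\ref{SEC:sharp} proves Proposition~\ref{PROP:sharp} and is not needed for the theorem.

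\section{Notations and preliminary lemmas}\label{SEC:pre}

\subsection{Notations}

Given $\al$ and $s$ as in Theorem~\ref{THM}, we fix
\[
\eps=\tfrac13\big(\tfrac12-\al-s\big),\qquad \g=\tfrac12+\eps,\qquad 0<\dl\le\tfrac{\eps}{24},\qquad b=\tfrac12+\dl .
\]
Then $1-\al=s+\g+2\eps$. Implicit constants may depend on these parameters. We write $\jb x=(1+|x|^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum_n\jb n^{2s}|f_n|^2$. We fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$.

For $n\in\Z^2\setminus\{0\}$, let $n^*$ be $n$ divided by the greatest common divisor of its coordinates, and let $n^\perp$ be its rotation by $\pi/2$. The letter $p$ always denotes a primitive vector, that is, one with $p=p^*$. Let $D(m)$ be the number of positive divisors of $m\neq0$. Recall that $D(m)\les_\kappa|m|^\kappa$ for every $\kappa>0$, and that $r\geq1$ has at most $4D(r)$ representations as a sum of two squares \cite[Theorems 315 and 278]{HW}.

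\subsection{Fourier restriction norm method}\label{SUB:Xsb}

For a Hilbert space $E$, we write $a(t)=\int e^{it\tau}\ft a(\tau)\,d\tau$ and
\[
\|a\|_{H^\beta(\R;E)}^2=\int\jb\tau^{2\beta}\|\ft a(\tau)\|_E^2\,d\tau .
\]
For an interval $I$, the space $H^b(I;E)\subset C(I;E)$ consists of restrictions to $I$, with the infimum norm. Bourgain's space is $X^{s,b}_T=\{e^{it\Delta}w(t):w\in H^b([-T,T];H^s)\}$.

The next estimate is \cite[Lemma 2.1]{GTV} with $b'=-\frac12+2\dl$, applied to each coordinate in an orthonormal basis of $E$.

\begin{lemma}\label{LEM:lin}
For $0<T\le1$,
\[
\Big\|\chi(t/T)\int_0^tF(t')\,dt'\Big\|_{H^b(\R;E)}\les T^\dl\|F\|_{H^{-1/2+2\dl}(\R;E)}.
\]
\end{lemma}

\subsection{Counting estimates and a summation lemma}

We begin with lines and circles.

\begin{lemma}\label{LEM:geo}
Let $\kappa>0$. Uniformly in $m\in\Z$ and $n,j,l\in\Z^2$ with $n\ne0$,
\begin{align}
\sum_{k:\,n\cdot k=m}\jb k^{-2\g}\le\sum_{k:\,n\cdot k=m}\Big\langle\frac{k}{|n^*|}\Big\rangle^{-2\g}&\les1,\label{line}\\
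\sum_{k:\,(j-k)\cdot(k-l)=m}\jb k^{-\kappa}&\les_\kappa1.\label{circle}
\end{align}
\end{lemma}

\begin{proof}
The points $k/|n^*|$ in \eqref{line} are collinear and $1$-separated, and $2\g>1$. This proves \eqref{line}.

The points in \eqref{circle} lie on the circle $|2k-j-l|^2=r$, where $r=|j-l|^2-4m$. We may assume there are at least three. Take the three closest to the origin, and let $K$ be the largest of their norms. They span a triangle with sides at most $2K$ and area at least $\frac12$, so its circumradius is at most $4K^3$. Hence $r\les K^6$, and the circle contains at most $4D(r)\les K^\kappa$ of our points. All but two of them satisfy $|k|\geq K$.
\end{proof}

Writing $k=dp$ with $d\geq 1$, we also have
\begin{equation}\label{prim}
\sum_{k\ne0}|k|^{-2\g}|k^*|^{-2\g}=\sum_{d\ge1}d^{-2\g}\sum_p|p|^{-4\g}<\infty .
\end{equation}
The next lemma concerns the weight
\[
q(n,k)=\jb{n+k}^{-2\g}+|n^*|^{-2\g}.
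\]

\begin{lemma}\label{LEM:count}
For every integer $m\ne0$,
\[
\textup{(i)}\ \ \sup_k\sum_{n:\,n\cdot k=m}q(n,k)\les D(m),\qquad
\textup{(ii)}\ \ \sum_{n,k:\,n\cdot k=m}q(n,k)\jb k^{-2\g}\les D(m).
\]
\end{lemma}

\begin{proof}
Put $j=n+k$ and $n=dp$ with $d\geq1$. Then $n\cdot k=m$ gives
\[
j\cdot k=m+|k|^2,\qquad d\mid m,\qquad p\cdot k=m/d.
\]
For fixed $k$, therefore, $j$ lies on one line and $p$ lies on one of $D(m)$ lines. So (i) follows from \eqref{line}.

For (ii), the second sum in \eqref{line} shows that, for any $k\ne0$ and $m'\in\Z$,
\begin{equation}\label{far}
\sum_{x\in\Z^2:\ x\cdot k=m',\ |x|\ge|k|}\jb x^{-2\g}\les|k^*|^{-2\g}.
\end{equation}
The second term of $q$ contributes $\les\sum_{d\mid m}\sum_{x\cdot k=m/d}\jb x^{-2\g}\jb k^{-2\g}$. By symmetry we may take $|x|\ge|k|$, and then the inner sum is $O(1)$ by \eqref{far} and \eqref{prim}. The same two bounds handle the first term of $q$ when $|j|\ge|k|$. When $|j|<|k|$, that term contributes at most
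\[
\sum_j\jb j^{-4\g+\eps}\sum_{k:\,(j-k)\cdot k=m}\jb k^{-\eps}\les1,
\]
by \eqref{circle} and $4\g-\eps>2$.
\end{proof}

The following lemma performs the sum over $m$.

\begin{lemma}\label{LEM:sum}
Let $\phi:\Z^2\to\Z$ and $w_j\ge0$ satisfy $\sum_{j:\,\phi(j)=m}w_j\les\jb m^\dl$ for all $m$. Then, for all $\tau\in\R$,
\[
\sum_j\jb{\tau-2\phi(j)}^{-1+4\dl}\jb j^{-\eps}w_j\les\jb\tau^\dl .
\]
\end{lemma}

\begin{proof}
For $x,y\ge1$ we have $x^{-1+5\dl}y^{-\eps}\le x^{-1-\dl}+y^{-4}$, as one sees by treating $x\le y^4$ and $x>y^4$ separately. Since $\jb m\les\jb\tau\jb{\tau-2m}$, the sum is
\[
\les\jb\tau^\dl\sum_j\big(\jb{\tau-2\phi(j)}^{-1-\dl}+\jb j^{-4}\big)\frac{w_j}{\jb{\phi(j)}^\dl}.
\]
The last factor has bounded sum on each level set of $\phi$, and in particular is bounded. Sum the first term by level sets and the second directly.
\end{proof}

\subsection{The probabilistic estimate}

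For a distribution $f$ and a primitive vector $p$, define the matrix
\[
M_p(f)=\big(\jb{dp}^sf_{dp+lp^\perp}\big)_{d,l\in\Z\setminus\{0\}} .
\]
Let $Y$ be the space with norm
\[
\|f\|_Y=\max\Big\{\sup_j\jb j^{s+\g+\eps}|f_j|,\ \sup_p|p|^\g\|M_p(f)\|_{\ell^2\to\ell^2}\Big\}.
\]

\begin{lemma}\label{LEM:prob}
There are $C,c>0$ such that $P(\|u_0^\omega\|_Y>\lambda)\le Ce^{-c\lambda^2}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Fix $p$ and let $A=|p|^{\g+2\eps}M_p(u_0^\omega)$. The frequencies $dp+lp^\perp$ are distinct and have length $|p|\sqrt{d^2+l^2}$. So the entries of $A$ are independent centered complex Gaussians with variance at most $\max(|d|,|l|)^{-2\g}$. For $N=1,2,4,\dots$, let $A_N$ keep the entries with $N\le\max(|d|,|l|)<2N$.

We use the standard net argument \cite[Sections 4.2 and 4.4]{Ver}. The matrix $A_N$ acts on a space of real dimension at most $8N$. The unit sphere of this space has a $\frac14$-net with at most $9^{8N}$ points, and $\|A_N\|\le2\max|y^*A_Nx|$ over $x,y$ in the net. Each $y^*A_Nx$ is a centered complex Gaussian with variance at most $N^{-2\g}=N^{-1-2\eps}$. Hence, for $\lambda\ge9$,
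\[
P(\|A_N\|>2\lambda N^{-\eps})\le9^{16N}e^{-\lambda^2N}\le e^{-\lambda^2N/2}.
\]
Summing over $N$ gives $P(\|A\|>\lambda)\les e^{-c\lambda^2}$ for all $\lambda>0$, uniformly in $p$. By a union bound,
\[
P(\|u_0^\omega\|_Y>\lambda)\les\sum_je^{-\lambda^2\jb j^{2\eps}}+\sum_pe^{-c\lambda^2|p|^{4\eps}}\les e^{-c'\lambda^2}
\]
for $\lambda\geq1$, which suffices.
\end{proof}

\section{Bilinear estimates}\label{SEC:bil}

This section is deterministic. The main estimate concerns the maps $B_m$ in \eqref{ODE}.

\begin{proposition}\label{PROP:bil}
Suppose that each of $f$ and $h$ lies in the unit ball of $H^s$ or in the unit ball of $Y$. Then, for all $\tau\in\R$,
\begin{equation}\label{bil}
\sum_{m\in\Z}\jb{\tau-2m}^{-1+4\dl}\|B_m(f,h)\|_{H^s}^2\les\jb\tau^\dl .
\end{equation}
\end{proposition}

\begin{proof}
Write $j=n+k$, $F_j=\jb j^s|f_j|$ and $G_k=\jb k^s|h_k|$. Then $\|F\|_{\ell^2}\le1$ in the $H^s$ case and $F_j\le\jb j^{-\g-\eps}$ in the $Y$ case, and likewise for $G$. Since $\jb n^s\les\jb j^s+\jb k^s$,
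\begin{equation}\label{abs}
\jb n^s|B_m(f,h)_n|\les\sum_{k:\,n\cdot k=m}\big(\jb k^{-s}+\jb j^{-s}\big)F_jG_k
\les\sum_{k:\,n\cdot k=m}F_jG_k .
\end{equation}

\medskip\noindent
\textbf{Case 1:} $f,h\in H^s$.

We bound $\sum_m\|B_m(f,h)\|_{H^s}^2$ by the first inequality in \eqref{abs}. The substitution $(n,k)\mapsto(-n,n+k)$ exchanges $j$ and $k$, so it suffices to treat the weight $\jb k^{-s}$. By Cauchy--Schwarz and \eqref{circle},
\begin{align*}
\sum_{n\neq0}\sum_m\Big(\sum_{k:\,n\cdot k=m}\jb k^{-s}F_{n+k}G_k\Big)^2
&\le\sum_{n\neq0}\ \sum_{k,l:\,n\cdot k=n\cdot l}\jb k^{-2s}F_{n+k}^2G_l^2\\
&\le\sum_{j,l}F_j^2G_l^2\sum_{k:\,(j-k)\cdot(k-l)=0}\jb k^{-2s}\les1 .
\end{align*}

\medskip\noindent
\textbf{Case 2:} $f\in H^s$ and $h\in Y$.

By \eqref{abs}, Cauchy--Schwarz and \eqref{line},
\[
\jb n^{2s}|B_m(f,h)_n|^2\les\sum_{k:\,n\cdot k=m}F_j^2\jb k^{-2\eps}.
\]
The left side of \eqref{bil} is therefore
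\[
\les\sum_jF_j^2\sum_k\jb{\tau-2(j-k)\cdot k}^{-1+4\dl}\jb k^{-2\eps}.
\]
Apply Lemma~\ref{LEM:sum} to the inner sum, with $\phi(k)=(j-k)\cdot k$ and $w_k=\jb k^{-\eps}$. Its hypothesis holds by \eqref{circle}.

\medskip\noindent
\textbf{Case 3:} $f\in Y$.

\smallskip\noindent
\textbf{Subcase 3.1:} the term $m=0$.

For $d\ne0$ we have $B_0(f,h)_{dp}=\sum_{l\ne0}f_{dp+lp^\perp}\cj{h_{lp^\perp}}$. Hence
\[
\|B_0(f,h)\|_{H^s}^2\le\sum_p\|M_p(f)\|^2\sum_{l\ne0}|h_{lp^\perp}|^2\les\sum_{k\ne0}|k^*|^{-2\g}|h_k|^2 .
\]
This is clearly $O(1)$ if $h\in H^s$, and it is $O(1)$ by \eqref{prim} if $h\in Y$.

\smallskip\noindent
\textbf{Subcase 3.2:} the terms $m\ne0$.

From $\jb{j/|n^*|}\le1+|j|/|n^*|$ we get
\[
\jb j^{-\g}\les\jb{j/|n^*|}^{-\g}\,q(n,k)^{1/2}.
\]
Insert this and $F_j\le\jb j^{-\g-\eps}$ into \eqref{abs}. For fixed $n$, the point $j$ lies on the line $n\cdot j=m+|n|^2$. So Cauchy--Schwarz and \eqref{line} give
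\begin{equation}\label{schur}
\|B_m(f,h)\|_{H^s}^2\les\sum_{n,k:\,n\cdot k=m}q(n,k)\jb j^{-2\eps}G_k^2 .
\end{equation}

Suppose that $h\in H^s$. Multiply \eqref{schur} by $\jb{\tau-2m}^{-1+4\dl}$ and sum over $m\neq0$. For each $k$, apply Lemma~\ref{LEM:sum} with $\phi(j)=(j-k)\cdot k$ and $w_j=\ind_{\phi(j)\ne0}\,q(j-k,k)$. Its hypothesis holds by Lemma~\ref{LEM:count}(i) and the divisor bound. The result is $\les\jb\tau^\dl\sum_kG_k^2\le\jb\tau^\dl$.

Suppose that $h\in Y$. Since $|m|\les\jb j^2\jb k^2$, we have $\jb j^{-2\eps}G_k^2\les\jb m^{-\eps}\jb k^{-2\g}$. By \eqref{schur} and Lemma~\ref{LEM:count}(ii), $\|B_m(f,h)\|_{H^s}^2\les\jb m^{\dl-\eps}$. Finally, $\sum_m\jb{\tau-2m}^{-1+4\dl}\jb m^{\dl-\eps}\les1$ by H\"older's inequality, because $\eps>5\dl$.
\end{proof}

We now pass to functions of time. Fix $\xi\in Y\setminus H^s$ and define the Hilbert space
\[
E=\C\xi\oplus H^s,\qquad\|\zeta\xi+w\|_E^2=|\zeta|^2\|\xi\|_Y^2+\|w\|_{H^s}^2 .
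\]
All constants below are independent of $\xi$. To include the first term of \eqref{ODE}, set
\[
\cB_m(f,h)=B_m(f,h)+\ind_{m=0}\,\cj{h_0}\,P_{\ne0}f .
\]
We have $|h_0|\les\|h\|_E$ and $\|P_{\ne0}f\|_E\le\|f\|_E+|f_0|$. So Proposition~\ref{PROP:bil} yields
\begin{equation}\label{bilE}
\sum_m\jb{\tau-2m}^{-1+4\dl}\|\cB_m(f,h)\|_E^2\les\jb\tau^\dl\|f\|_E^2\|h\|_E^2 .
\end{equation}

\begin{proposition}\label{PROP:time}
Let $I\subset[-\frac12,\frac12]$ be an interval, $t_0\in I$, and $a,a'\in H^b(I;E)$. Then
\[
\cN(a,a')=\lim_{N\to\infty}e^{-it\Delta}P_{\ne0}\big(e^{it\Delta}\Pi_Na\cdot\cj{e^{it\Delta}\Pi_Na'}\big)
\]
exists, coefficient by coefficient, as a distribution in $t$. Moreover,
\begin{equation}\label{main}
\Big\|\int_{t_0}^t\cN(a,a')\,dt'\Big\|_{H^b(I;E)}\les|I|^\dl\|a\|_{H^b(I;E)}\|a'\|_{H^b(I;E)}.
\end{equation}
\end{proposition}

\begin{proof}
Extend $a$ and $a'$ to $H^b(\R;E)$. By Cauchy--Schwarz,
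\begin{equation}\label{L1}
\int\jb\tau^{\dl/2}\|\ft a(\tau)\|_E\,d\tau\les\|a\|_{H^b(\R;E)},
\end{equation}
and likewise for $a'$. Before taking the limit, the expression defining $\cN(a,a')$ equals
\begin{equation}\label{formula}
\iint\sum_me^{it(\tau_1-\tau_2-2m)}\cB_m\big(\ft a(\tau_1),\ft{a'}(\tau_2)\big)\,d\tau_1d\tau_2
\end{equation}
with $\Pi_N$ applied to both arguments. For $n\ne0$, Cauchy--Schwarz and \eqref{line} give $\sum_{k:\,n\cdot k=m}|f_{n+k}||h_k|\les\|f\|_E\|h\|_E$, uniformly in $m$. After testing in $t$, dominated convergence shows that the limit exists and equals \eqref{formula}. By its definition, the limit does not depend on the extensions inside $I$.

For vectors $v_m\in E$, Cauchy--Schwarz gives
\[
\Big\|\sum_m\ft\chi(\sigma-\tau+2m)v_m\Big\|_E^2\les\sum_m|\ft\chi(\sigma-\tau+2m)|\,\|v_m\|_E^2 .
\]
Integrating against $\jb\sigma^{-1+4\dl}d\sigma$, we obtain
\[
\Big\|\chi(t)\sum_me^{it(\tau-2m)}v_m\Big\|_{H^{-1/2+2\dl}(\R;E)}^2\les\sum_m\jb{\tau-2m}^{-1+4\dl}\|v_m\|_E^2 .
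\]
Apply this inside \eqref{formula} with $\tau=\tau_1-\tau_2$. Minkowski's inequality, \eqref{bilE} and \eqref{L1} give
\[
\|\chi\,\cN(a,a')\|_{H^{-1/2+2\dl}(\R;E)}\les\|a\|_{H^b(\R;E)}\|a'\|_{H^b(\R;E)}.
\]
Now use Lemma~\ref{LEM:lin}, translated to $t_0$ and with $T=|I|$, and take the infimum over the extensions.
\end{proof}

\section{Proof of Theorem \ref{THM}}\label{SEC:thm}

Let $\xi=u_0^\omega$. Almost surely $\xi\notin L^2$, since $\E e^{-\|\xi\|_{H^0}^2}\le\prod_{n\ne0}(1+\jb n^{2\al-2})^{-1}=0$. For $0<T\le T_0=\frac12$ and a small constant $c_0>0$, put
\[
\Omega_T=\big\{\|\xi\|_Y\le c_0T^{-\dl},\ \xi\notin L^2\big\}.
\]
Lemma~\ref{LEM:prob} gives (1) with $\theta=2\dl$. Fix $\omega\in\Omega_T$ and let $I=[-T,T]$. For $a\in H^b(I;E)$, the function $u=e^{it\Delta}a$ solves \eqref{NLS} if and only if
\begin{equation}\label{Duh}
a(t)=\xi-i\int_0^t\cN(a,a)\,dt'.
\end{equation}

\medskip\noindent
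\textbf{Existence.} The constant function $\xi$ has norm at most $R=\|\chi\|_{H^b}\|\xi\|_Y$ in $H^b(I;E)$, and $T^\dl R\les c_0$. If $c_0$ is small, \eqref{main} shows that the right side of \eqref{Duh} is a contraction on the ball of radius $2R$. Its fixed point is a solution.

\medskip\noindent
\textbf{Form of the solution.} Let $a=\zeta(t)\xi+w(t)$ be any solution of \eqref{Duh} in $H^b(I;E)$, with $w\in H^b(I;H^s)$. Since $\cN$ has mean zero, $a_0(t)\equiv\mu$. Every $B_m$ takes values in $H^s$, and $P_{\ne0}a-a$ is constant in $x$. So the component of \eqref{Duh} along $\xi$ reads $i\zeta'=\cj\mu\zeta$ with $\zeta(0)=1$. Therefore
\begin{equation}\label{zeta}
\zeta(t)=e^{-i\cj\mu t},
\end{equation}
and $u=z^\sharp+e^{it\Delta}w\in z^\sharp+X_T^{s,b}$.

\medskip\noindent
\textbf{Uniqueness.} Take two solutions in $z^\sharp+\bigcup_{b'>1/2}X_T^{s,b'}$. The space $E$ does not depend on $\dl$, so after decreasing $\dl$ they correspond to $a,a'\in H^b(I;E)$. Suppose that $a(t_0)=a'(t_0)$. By \eqref{main}, on any interval $J\subset I$ containing $t_0$,
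\[
\|a-a'\|_{H^b(J;E)}\les|J|^\dl\big(\|a\|_{H^b(I;E)}+\|a'\|_{H^b(I;E)}\big)\|a-a'\|_{H^b(J;E)}.
\]
Hence $a=a'$ on $J$ whenever $|J|$ is below a threshold independent of $t_0$. Starting from $t_0=0$, finitely many steps give $a=a'$ on $I$. \qed

\section{Proof of Proposition \ref{PROP:sharp}}\label{SEC:sharp}

Let $\xi=u_0^\omega$ and $s_*=\frac12-\al$. We may assume $T\le\frac12$. Almost surely $\xi_{(1,0)}\neq0$, $g_0\neq0$, and $\xi\in Y\setminus L^2$ for every rational $s\in(0,s_*)$.

\medskip\noindent
(i) We may decrease $s$ and $b$ so that Section~\ref{SEC:bil} applies. A solution in $z+X^{s,b}_T$ then gives a solution of \eqref{Duh} with $\zeta\equiv1$. This contradicts \eqref{zeta}, whose derivation did not use the smallness of $T^\dl\|\xi\|_Y$.

\medskip\noindent
(ii) For dyadic $N$, write $d\sim N$ for $N\le d<2N$, and set
\[
\rho_N(l)=N^{2s_*}\sum_{d\sim N}\xi_{(l,d)}\cj{\xi_{(1,d)}} .
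\]
By the law of large numbers, almost surely $\rho_N(1)$ is bounded above and below by positive constants for large $N$. For $l\ne1$, independence gives $\E|\rho_N(l)|^2\les N^{1-2\al}(N+|l|)^{2\al-2}$. So the sum below has expectation $O(N^{-2s})$, and almost surely, for every rational $s\in(0,s_*)$,
\begin{equation}\label{off}
\sum_{l\ne0,1}|l|^{-2s}|\rho_N(l)|^2\longrightarrow0 .
\end{equation}

Suppose that $a=\zeta\xi+w$ is a solution, with $\zeta$ as in \eqref{zeta} and $w\in H^b([-T,T];H^{s_*})$ for some given $b>\frac12$. Choose a rational $s\in(0,s_*)$ so close to $s_*$ that $5\eps<b-\frac12$, and use Section~\ref{SEC:bil} with $\dl=\eps/24$. Since $\xi_{(1,0)}\ne0$, there is $\varphi\in C_c^\infty(-T,T)$ such that the numbers
\[
h_l=\int\varphi\,\zeta\,\cj{a_{(l,0)}}\,dt
\]
satisfy $h_1\ne0$. Because $a\in C([-T,T];E)$, we also have $\sum_l\jb l^{2s}|h_l|^2<\infty$.

Testing \eqref{ODE} at $n=(0,d)$, $d\geq1$, against $\varphi$ gives
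\[
y_d:=\sum_{l\ne0}\xi_{(l,d)}h_l
=-\int(i\varphi'+\cj\mu\varphi)w_{(0,d)}\,dt-\int\varphi\sum_{l\ne0}w_{(l,d)}\cj{a_{(l,0)}}\,dt-R_d,
\]
where $R_d$ collects the terms with $m\ne0$. After multiplication by $d^{s_*}$, both integrals are square summable in $d$, by Cauchy--Schwarz.

For $d\sim N$, only $|m|\ge N$ contributes to $R_d$, since $d\mid m$. For such $m$, Proposition~\ref{PROP:bil} and $N\les\jb\tau\jb{\tau-2m}$ give
\[
\|B_m(f,f')\|_{H^s}\les N^{-4\eps}\jb\tau^{5\eps}\jb{\tau-2m}^{2}\|f\|_E\|f'\|_E .
\]
We insert this into \eqref{formula}, tested against $\varphi$. Since $\ft\varphi$ decays rapidly and $\int\jb\tau^{5\eps}\|\ft a(\tau)\|_E\,d\tau<\infty$ for an $H^b$ extension of $a$, we get $\sum_{d\sim N}N^{2s}|R_d|^2\les N^{-8\eps}$.

As $s_*-s=3\eps$, it follows that $N^{2s_*}\sum_{d\sim N}|y_d|^2\to0$. By Cauchy--Schwarz,
\[
\sum_{l\ne0}\rho_N(l)h_l=N^{2s_*}\sum_{d\sim N}y_d\cj{\xi_{(1,d)}}\longrightarrow0 .
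\]
By \eqref{off}, however, the left side equals $\rho_N(1)h_1+o(1)$, which stays away from zero. This contradiction proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I: Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B96} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{DPD} G.~Da Prato, A.~Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. 31 (2003), 1900--1916.

\bibitem{DNY2} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two}, arXiv:1910.08492.

\bibitem{DNY3} Y.~Deng, A.~Nahmod, H.~Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022), 539--686.

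\bibitem{FGH} E.~Faou, P.~Germain, Z.~Hani, \emph{The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. 29 (2016), 915--982.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi, G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{HW} G.~H.~Hardy, E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{HK} S.~Herr, B.~Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, Forum Math. Pi 12 (2024), e14.

\bibitem{Jar} V.~Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. 24 (1926), 500--518.

\bibitem{Kan} C.~Kaneshiro, \emph{A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue}, arXiv:2512.02250.

\bibitem{Kish} N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 18 (2019), 1375--1402.

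\bibitem{Liu} R.~Liu, \emph{On the probabilistic well-posedness of the two-dimensional periodic nonlinear Schr\"odinger equation with the quadratic nonlinearity $|u|^2$}, arXiv:2205.07797. Our references and comments are to the arXiv version.

\bibitem{LO} R.~Liu, T.~Oh, \emph{Sharp local well-posedness of the two-dimensional periodic nonlinear Schr\"odinger equation with a quadratic nonlinearity $|u|^2$}, arXiv:2203.15389.

\bibitem{McK} H.~P.~McKean, \emph{Statistical mechanics of nonlinear wave equations. IV. Cubic Schr\"odinger}, Comm. Math. Phys. 168 (1995), 479--491.

\bibitem{OT} T.~Oh, N.~Tzvetkov, \emph{On probabilistic ill-posedness}, arXiv:2607.07628.

\bibitem{Tao} T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

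\end{thebibliography}

\end{document}
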